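\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\et}{\textnormal{\'et}}
\newcommand{\dR}{\mathrm{dR}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{The Chabauty--Kim dimension inequality via $p$-adic polynomial approximation}
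\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Zehavi's bound for the second Galois cohomology of the symplectic representations attached to a $g$-dimensional abelian variety over $\Q$. A nonzero Iwasawa operator acts on these representations as a differential operator in $g^2$ variables. Outside finitely many central weights, this operator is nonzero by the $p$-adic Weierstrass approximation theorem, and its kernel is bounded by counting Taylor coefficients. Enveloping algebras and the faithfulness theorem of Ardakov and Wadsley are not used. The resulting bound, $O((1+\|\lambda\|)^{g^2-1})$ in highest weight $\lambda$, is stronger than the original. We deduce Kim's dimension inequality for smooth projective curves of genus at least two, with a saving of $n^{-1/2}$ in the second cohomology at level $n$.
\end{abstract}

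\tableofcontents

\section{Introduction}

Fix a principally polarized abelian variety $\mathcal A/\Q$ of dimension $g\ge1$, a finite set of primes $S$ containing its primes of bad reduction, and an odd prime $p\notin S$. Put $\Sigma:=S\cup\{p,\infty\}$. Let $\Q_\Sigma$ be the largest extension of $\Q$ unramified outside $\Sigma$, and for a subfield $k\subseteq\Q_\Sigma$ put $G_{k,\Sigma}:=\Gal(\Q_\Sigma/k)$. The Tate module of $\mathcal A$, with its Weil pairing, gives a homomorphism $G_{\Q,\Sigma}\to\GSp_{2g}(\Zp)$. Through it, every algebraic representation of $\GSp_{2g}$ over $\Qp$ becomes a Galois representation. The standard one is $V:=T_p\mathcal A\otimes\Qp$.

For integers $\lambda_1\ge\dots\ge\lambda_g\ge0$, let $V_\lambda$ be the irreducible representation of $\Sp_{2g}$ of highest weight $\lambda$. Set
\[
|\lambda|:=\sum_i\lambda_i,\qquad \|\lambda\|^2:=\sum_i\lambda_i^2,\qquad d_\lambda:=\dim V_\lambda,\qquad N:=g^2,\qquad D:=2g^2+g.
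\]
For $s\equiv|\lambda|\pmod 2$, let $V_{\lambda,s}$ be the extension of $V_\lambda$ to $\GSp_{2g}$ on which a scalar matrix $z$ acts by $z^s$. These are all the irreducible representations of $\GSp_{2g}$. Implied constants may depend on $\mathcal A$, $S$ and $p$, but never on $\lambda$, $s$ or the level $n$ introduced below.

\begin{theorem}[Main theorem]\label{thm:main}
One has $\dim H^2(G_{\Q,\Sigma},V_{\lambda,s})\ll d_\lambda$ for all $\lambda$ and $s$. There is a finite set $E\subseteq\Z$ such that, for all $\lambda$ and all $s\notin E$,
\begin{equation}\label{eq:new}
\dim H^2(G_{\Q,\Sigma},V_{\lambda,s})\ll(1+\|\lambda\|)^{N-1},
\end{equation}
and consequently
\begin{equation}\label{eq:old}
\dim H^2(G_{\Q,\Sigma},V_{\lambda,s})\ll\min\left\{d_\lambda,\frac{(1+\|\lambda\|)^{D-g-1}}{d_\lambda}\right\}.
\end{equation}
\end{theorem}

The first assertion and \eqref{eq:old} form the main theorem of Zehavi~\cite{Zeh}. The purpose of this paper is to prove that theorem more simply, and the sharper bound \eqref{eq:new} is a by-product. The proof is outlined in \S\ref{ssec:ideas} and completed in \S\ref{ssec:main-proof}.

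\subsection{Motivation and main results}

Let $C/\Q$ be a smooth projective geometrically connected curve of genus $g\ge2$, with a rational basepoint and good reduction outside $S$. Let $U^\et$ and $U^\dR$ be its $\Qp$-pro-unipotent \'etale and de Rham fundamental groups. A subscript $n$ denotes the largest quotient of nilpotency class $n$. Kim~\cite{Kim09} showed that the inequality
\begin{equation}\label{eq:kim}
\dim H^1_f(G_{\Q,\Sigma},U_n^\et)<\dim U_n^\dR/F^0
\end{equation}
confines $C(\Q)$ to the finite zero set of a Coleman function. He conjectured that \eqref{eq:kim} holds for large $n$, and derived this from standard conjectures on Galois representations.

The analogous inequality for the thrice-punctured line was proved in~\cite{Kim05}. Coates and Kim~\cite{CK} handled curves with CM Jacobian, using a metabelian quotient of $U^\et$ and commutative Iwasawa theory. Ellenberg and Hast~\cite{EH} extended the method to solvable covers of the line. Zehavi~\cite{Zeh} proved \eqref{eq:kim} for every $C$ as above, as a consequence of \eqref{eq:old}.

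We recover this application as well. Let $L_n$ be the $n$th graded piece of the descending central series of $U^\et$, and put $b_n:=\dim L_n$.

\begin{theorem}\label{thm:saving}
For all $n\ge1$, one has $\dim H^2(G_{\Q,\Sigma},L_n)\ll b_n\, n^{-1/2}$.
\end{theorem}

The corresponding saving in~\cite{Zeh} is $n^{-1/(D+1)}$.

\begin{corollary}[Zehavi]\label{cor:kim}
The inequality \eqref{eq:kim} holds for all sufficiently large $n$.
\end{corollary}

\subsection{Proof ideas}\label{ssec:ideas}

\subsubsection{The bound for an irreducible representation}

As in~\cite{CK,Zeh}, we first bound $H^2$ in terms of the kernel of a nonzero element $\delta$ of an Iwasawa algebra. The real difficulty is to bound $\Ker\delta|_{V_{\lambda,s}}$ uniformly in $\lambda$ and $s$.

Zehavi does this by extending Fu's method for products of $\mathrm{SL}_2$~\cite{Fu}. That argument takes place in the central reductions of a completed enveloping algebra. It needs the integral Harish-Chandra isomorphism, the integrality and dimension of the nilpotent cone in characteristic $p$, and the theorem of Ardakov and Wadsley~\cite{AW} that affinoid Verma modules are faithful over the Iwasawa algebra. Bogomolov's theorems on the Galois image are used to split off the center.

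We use none of these results. We regard $\delta$ as a bounded measure on a congruence subgroup of $\GSp_{2g}(\Zp)$, and proceed in four steps.

\textbf{Step I.} Realize $V_\lambda$ as a space of polynomials of degree $O(|\lambda|)$ in $N$ variables, the coordinates on the big cell of the flag variety. By Taylor's formula, $\delta$ acts as a differential operator, whose coefficients are moments of $\delta$ along the orbit of the generic point.

\textbf{Step II.} Only scalars fix the generic flag, and polynomials are dense among continuous functions on any compact $p$-adic set. Hence some moment is nonzero, unless $s$ lies in a finite set. This step replaces the appeal to~\cite{AW}.

\textbf{Step III.} As functions of $(\lambda,s)$, the moments lie in one noetherian ring. This bounds the order modulo $p$ of the normalized operator, independently of $(\lambda,s)$.

\textbf{Step IV.} A polynomial solution of degree at most $m$ of such an operator is determined by $O(m^{N-1})$ of its Taylor coefficients at one point.

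\subsubsection{The bound for the graded pieces}

Following~\cite{Zeh}, we decompose $L_n$ into irreducibles and estimate the multiplicities from Filip's character formula~\cite{Fil}. A single Cauchy estimate, on a slightly dilated torus, controls both their size and their decay in $\lambda$. We can then sum \eqref{eq:new} over all $\lambda$ at once.

\subsection{Plan of paper}
\begin{itemize}
\item \S\ref{sec:reduction} constructs the operator $\delta$.
\item \S\ref{sec:kernels} bounds its kernel and proves Theorem~\ref{thm:main}.
\item \S\ref{sec:curves} proves Theorem~\ref{thm:saving} and Corollary~\ref{cor:kim}.
\end{itemize}

\subsection*{Acknowledgements}
The overall strategy is that of Coates--Kim and Zehavi. The idea of normalizing an Iwasawa operator, so that its reduction modulo $p$ has bounded order, and then counting dimensions is Fu's. The use of the weak Leopoldt theorem in \S\ref{sec:reduction} is standard in Iwasawa theory; compare~\cite{Jan}. The model of $V_\lambda$ is the Borel--Weil model, and Lemma~\ref{lem:approx} is due to Dieudonn\'e and Kaplansky. Lemma~\ref{lem:count} adapts the classical count of parametric derivatives of Riquier and Janet, and the use of a generic point is familiar from the work of Dwork and Robba on $p$-adic differential equations.

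\section{From Galois cohomology to a single Iwasawa operator}\label{sec:reduction}

We list the classical inputs in \S\ref{ssec:setup} and construct $\delta$ in \S\ref{ssec:operator}.

\subsection{Setup}\label{ssec:setup}

Choose a symplectic basis of $T_p\mathcal A$, ordered so that the Gram matrix $J$ is antidiagonal. Put
\[
G:=\Ker\bigl(\GSp_{2g}(\Zp)\to\GSp_{2g}(\Z/p^2)\bigr),\qquad F:=\Q(\mathcal A[p^2]),\qquad F_\infty:=\Q(\mathcal A[p^\infty]).
\]
Then $\Gamma:=\Gal(F_\infty/F)$ is a closed subgroup of $G$, hence a torsion-free pro-$p$ Lie group. Its Iwasawa algebra $\Omega:=\Zp[[\Gamma]]$ is a subring of $\Zp[[G]]$. By the Weil pairing, $F_\infty$ contains $\mu_{p^\infty}$. We use three standard facts.

\begin{enumerate}
\item[(A)] The group $G_{F,\Sigma}$ has $p$-cohomological dimension at most $2$, and its cohomology groups with finite $p$-primary coefficients are finite \cite[8.3.18, 8.3.20]{NSW}.
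\item[(B)] If $\Q(\mu_{p^\infty})\subseteq k\subseteq\Q_\Sigma$, then $H^2(G_{k,\Sigma},\Qp/\Zp)=0$. For $k$ finite over $\Q(\mu_{p^\infty})$, this is Iwasawa's weak Leopoldt theorem for the cyclotomic $\Zp$-extension \cite[10.3.22, 10.3.25]{NSW}. The general case follows by a direct limit.
\item[(C)] The Iwasawa algebra of a torsion-free pro-$p$ Lie group is left and right noetherian and has no zero divisors \cite{Laz,Neu}. Thus $\Omega$ has a skew field of fractions $Q$, in which denominators can be cleared on either side.
\end{enumerate}

\subsection{The reduction step}\label{ssec:operator}

\begin{proposition}\label{prop:reduction}
There are an integer $r\ge0$ and a nonzero $\delta\in\Omega$ such that, for every finite dimensional algebraic representation $W$ of $\GSp_{2g}$ over $\Qp$,
\[
\dim H^2(G_{\Q,\Sigma},W)\le r\cdot\dim\Ker\delta|_W.
\]
\end{proposition}

\begin{proof}
Let $\Pi=G_{F,\Sigma}/\mathcal N$ be the maximal pro-$p$ quotient, which surjects onto $\Gamma$. The group $H^i(\mathcal N,\Qp/\Zp)$ vanishes for $i=1$ by maximality, for $i=2$ by (B), and for $i>2$ by (A). So $H^i(\mathcal N,\Fp)=0$ for $i>0$, and $\Pi$ and $G_{F,\Sigma}$ have the same cohomology on discrete $p$-primary $\Pi$-modules. By (A), the minimal free resolution of $\Zp$ therefore has the form
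\[
0\to\Zp[[\Pi]]^r\to\Zp[[\Pi]]^e\to\Zp[[\Pi]]\to\Zp\to0,
\]
with $r$ and $e$ finite. Let $A\in M_{r\times e}(\Omega)$ be the image of the matrix of the first map. Writing elements of $M^e$ and $M^r$ as columns, we obtain
\begin{equation}\label{eq:coker}
H^2(G_{F,\Sigma},M)=M^r/AM^e
\end{equation}
for every discrete $p$-primary $\Gamma$-module $M$. The same formula holds for $M=W$: apply it to the finite quotients of a stable lattice, pass to the limit using the finiteness in (A), and invert $p$.

Now let $M$ be the module of continuous functions $\Gamma\to\Qp/\Zp$. It is the Pontryagin dual of $\Omega$, so $\Omega$ acts faithfully on it. By Shapiro's lemma and (B),
\[
H^2(G_{F,\Sigma},M)=H^2(G_{F_\infty,\Sigma},\Qp/\Zp)=0,
\]
so $AM^e=M^r$. A row vector $\xi\in\Omega^r$ with $\xi A=0$ then kills $M^r$, and must vanish. Thus the rows of $A$ are left linearly independent over $\Omega$, and hence over $Q$. So $A$ has a right inverse over $Q$. Clearing denominators gives $AA'=\delta I_r$, with $A'\in M_{e\times r}(\Omega)$ and $0\ne\delta\in\Omega$.

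By \eqref{eq:coker}, $H^2(G_{F,\Sigma},W)$ is a quotient of $(W/\delta W)^r$, which has dimension $r\cdot\dim\Ker\delta|_W$. Finally, restriction from $G_{\Q,\Sigma}$ to $G_{F,\Sigma}$ is injective on the cohomology of $W$, since $[F:\Q]$ is invertible in $\Qp$.
\end{proof}

\section{Uniform bounds on kernels via differential operators}\label{sec:kernels}

This section proves the following statement, which involves no arithmetic.

\begin{theorem}[The kernel bound]\label{thm:kernel}
For every nonzero $\delta\in\Zp[[G]]$ there is a finite set $E\subseteq\Z$ such that, for all $\lambda$ and all $s\notin E$,
\[
\dim\Ker\delta|_{V_{\lambda,s}}\ll_\delta(1+|\lambda|)^{N-1}.
\]
\end{theorem}

The section has three parts.
\begin{enumerate}
\item \S\ref{ssec:lemmas} contains two lemmas on polynomials.
\item \S\ref{ssec:model} describes the polynomial model of $V_\lambda$.
\item \S\ref{ssec:kernel-proof} and \S\ref{ssec:main-proof} prove Theorems~\ref{thm:kernel} and~\ref{thm:main}.
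\end{enumerate}

\begin{remark}
The exponent in Theorem~\ref{thm:kernel} is optimal. Let $\delta=\gamma-1$, with $1\neq\gamma\in G$ in a long root subgroup. Then $\delta^{\lambda_1+1}$ kills $V_\lambda$, so the kernel has dimension at least $d_\lambda/(\lambda_1+1)$. For $\lambda=m\cdot(g,\dots,2,1)$, this is $(m+1)^N/(gm+1)$.
\end{remark}

\subsection{Two lemmas on polynomials}\label{ssec:lemmas}

Write $x=(x_1,\dots,x_N)$, and let $R:=\Zp\langle x\rangle$ be the $p$-adic completion of $\Zp[x]$. For $a\in R$, put $\ord a:=\sup\{k:a\in p^kR\}$. This is a valuation, because $R/pR=\Fp[x]$ is a domain. Let $K$ be the completion of the fraction field of $R$ for this valuation. We use multi-index notation, and we order $\Z_{\ge0}^N$ lexicographically.

\begin{lemma}[Weierstrass approximation; see~\cite{Kap}]\label{lem:approx}
Let $Y\subseteq K^N$ be compact. Every continuous function $Y\to K$ is a uniform limit of polynomials with coefficients in $K$.
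\end{lemma}

\begin{proof}
We recall the classical argument. Locally constant functions are dense, and they are spanned by indicator functions of products of discs. So it suffices to approximate the indicator function of $\{|y|\le\rho\}$, where $\rho>0$, on a compact set $Y\subseteq K$. Cover the rest of $Y$ by discs $\{|y-y_i|\le\rho\}$ with $\rho<|y_1|\le\dots\le|y_k|$, and put
\[
P(y):=\prod_{i=1}^k(1-y/y_i)^{n_i}.
\]
On the $i$th disc, the factors after the $i$th have absolute value at most $1$, the $i$th has absolute value at most $(\rho/|y_i|)^{n_i}$, and the earlier ones are bounded. Choosing $n_1,n_2,\dots$ in turn, we can arrange that $|P|\le1/2$ on all $k$ discs. On $\{|y|\le\rho\}$ we have $|P-1|\le\rho/|y_1|<1$. Hence $P^{p^m}$ tends to the indicator function uniformly on $Y$.
\end{proof}

\begin{lemma}[Polynomial solutions]\label{lem:count}
Let $\theta=\sum_\alpha a_\alpha\partial^\alpha$ be a possibly infinite sum, with $a_\alpha\in R$. Suppose that $a_\kappa\notin pR$, and that $a_\alpha\in pR$ for all $\alpha>\kappa$. Then
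\[
\dim\{f\in\Qp[x]:\deg f\le m,\ \theta f=0\}\le|\kappa|\,(m+1)^{N-1}.
\]
\end{lemma}

\begin{proof}
The reduction of $a_\kappa$ is a nonzero polynomial. So there are a finite extension $k/\Qp$ and a point $t\in\mathcal O_k^N$ such that $a_\kappa(t)$ is a unit. At most $|\kappa|(m+1)^{N-1}$ indices $\beta\in\{0,\dots,m\}^N$ lie outside $\kappa+\Z_{\ge0}^N$. It therefore suffices to show that a solution $f\in k[x]$ is zero if $(\partial^\beta f)(t)=0$ for all $\beta\notin\kappa+\Z_{\ge0}^N$.

Suppose that $f\neq0$. Scale it so that $\max_\beta|(\partial^\beta f)(t)|=1$, and take the least $\beta$ attaining this maximum. By assumption $\beta=\kappa+\mu$ with $\mu\in\Z_{\ge0}^N$. The Leibniz rule gives
\[
0=(\partial^\mu\theta f)(t)=\sum_\alpha\ \sum_{\mu'+\mu''=\mu}\binom{\mu}{\mu'}(\partial^{\mu'}a_\alpha)(t)\,(\partial^{\alpha+\mu''}f)(t).
\]
The term with $\alpha=\kappa$ and $\mu''=\mu$ is a unit. In every other term, either $\alpha>\kappa$, so that $p$ divides $\partial^{\mu'}a_\alpha$, or $\alpha+\mu''<\beta$. So every other term lies in the maximal ideal of $\mathcal O_k$, a contradiction.
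\end{proof}

\subsection{The polynomial model}\label{ssec:model}

Put $H:=G\cap\Sp_{2g}(\Zp)$, and view $Z:=1+p^2\Zp$ as a group of scalar matrices. Since $p$ is odd, the multiplier of an element of $G$ has a unique square root in $Z$. Hence $G=Z\times H$.

\begin{lemma}\label{lem:model}
There are continuous maps $u:H\to R^N$ and $j_1,\dots,j_g:H\to1+p^2R$, with $u$ injective, having the following property. For every $\lambda$ there is a linear embedding $v\mapsto f_v$ of $V_\lambda$ into $\Qp[x]$, such that $\deg f_v\ll_g|\lambda|$ and
\begin{equation}\label{eq:action}
f_{hv}(x)=j(h)^\lambda\, f_v\bigl(x+p^2u(h)\bigr)\qquad(h\in H),
\end{equation}
where $j(h)^\lambda:=\prod_ij_i(h)^{\lambda_i}$.
\end{lemma}

\begin{proof}
\textbf{The maps.} As a scheme over $\Z$, the upper unitriangular subgroup of $\Sp_{2g}$ is the product of its $N$ root subgroups. Let $X(x)$ be its point with coordinates $x$, a matrix with entries in $\Z[x]$. For $h\in H$, the leading principal minors of $X(x)h$ lie in $1+p^2R\subseteq R^\times$. Gaussian elimination therefore writes $X(x)h$ as a lower triangular matrix $B(h)$ times an upper unitriangular matrix. The two factors have entries in $R$, are unique, and depend continuously on $h$.

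Both factors are symplectic, by uniqueness, because the automorphism $M\mapsto J^{-1}(M^{\mathsf T})^{-1}J$ preserves both shapes. Uniqueness modulo $p^2$ shows that they are congruent to $1$ and $X(x)$ respectively. Thus
\begin{equation}\label{eq:LU}
X(x)\,h=B(h)\,X\bigl(x+p^2u(h)\bigr)
\end{equation}
for some $u(h)\in R^N$. Let $j_i(h)$ be the $i$th diagonal entry of $B(h)$.

\textbf{The embedding.} Let $\ell:V_\lambda\to\Qp$ be the coefficient of a highest weight vector in the weight decomposition. For lower triangular symplectic $B$ we have $\ell(Bv)=\prod_{i\le g}B_{ii}^{\lambda_i}\cdot\ell(v)$. Define $f_v(x):=\ell(X(x)v)$. Then \eqref{eq:action} follows from \eqref{eq:LU}. The degree bound holds because $V_\lambda$ is a summand of $V^{\otimes|\lambda|}$.

The products $BX(x)$, with $B$ lower triangular and symplectic, form the big cell, which is Zariski dense in $\Sp_{2g}$. If $f_v=0$, then $\ell$ therefore vanishes on the subrepresentation generated by $v$. By irreducibility, $v=0$.

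\textbf{Injectivity of $u$.} Suppose that $u(h)=u(h')$, and put $\gamma:=hh'^{-1}$. By \eqref{eq:LU}, the matrix $X(x)\gamma X(x)^{-1}=B(h)B(h')^{-1}$ is lower triangular. By density of the big cell, every $\Sp_{2g}$-conjugate of $\gamma$ is lower triangular. As $\Sp_{2g}$ is transitive on lines, $\gamma$ preserves every line. So $\gamma$ is a scalar in $H$, and $\gamma=1$.
\end{proof}

\subsection{Proof of the kernel bound}\label{ssec:kernel-proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
View $\delta$ as a $\Zp$-valued measure on $G=Z\times H$. A continuous function $\varphi$ from $G$ to a $p$-adic Banach space has an integral against $\delta$, of norm at most $\sup\|\varphi\|$. Integration commutes with continuous linear maps, and $\delta v=\int z^s\,hv\,d\delta(z,h)$ for $v\in V_{\lambda,s}$.

\textbf{Step I: $\delta$ is a differential operator.} Expand \eqref{eq:action} by Taylor's formula, multiply by $z^s$, and integrate. For $v\in V_{\lambda,s}$ we get
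\begin{equation}\label{eq:operator}
f_{\delta v}=\sum_\alpha a_\alpha\,\partial^\alpha f_v,\qquad a_\alpha:=\frac{p^{2|\alpha|}}{\alpha!}\,c_\alpha,\qquad c_\alpha:=\int z^sj(h)^\lambda u(h)^\alpha\,d\delta(z,h)\in R.
\end{equation}
Here $a_\alpha$ and $c_\alpha$ depend on $(\lambda,s)$. Since $0\le\ord(\alpha!)\le|\alpha|$, we have
\begin{equation}\label{eq:ord}
\ord c_\alpha+|\alpha|\le\ord a_\alpha\le\ord c_\alpha+2|\alpha|.
\end{equation}

\textbf{Step II: the operator is nonzero.} As $\delta\ne0$, there is a compact open set $O\subseteq H$ such that the measure $\delta(\,\cdot\times O)$ on $Z$ is nonzero. Identify $\Zp[[Z]]$ with $\Zp[[T]]$ by sending the generator $1+p^2$ of $Z$ to $1+T$. This measure becomes a nonzero power series $\Phi$, and
\[
\int_{Z\times O}z^s\,d\delta=\Phi\bigl((1+p^2)^s-1\bigr).
\]
Let $E$ be the set of integers $s$ for which this vanishes. It does not depend on $\lambda$. It is finite, because a nonzero element of $\Zp[[T]]$ has finitely many zeros in $p\Zp$.

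Suppose that, for some $(\lambda,s)$, all the $c_\alpha$ vanish. Consider the bounded $K$-linear functional
\[
\varphi\longmapsto\int z^sj(h)^\lambda\varphi(h)\,d\delta(z,h)
\]
on continuous functions $\varphi:H\to K$. It kills every polynomial in $u$. Being continuous and injective, $u$ identifies $H$ with a compact subset of $K^N$, so the functional is zero by Lemma~\ref{lem:approx}. Taking $\varphi=j^{-\lambda}\mathbf 1_O$ gives $s\in E$. Thus, for $s\notin E$, some $c_\alpha$ is nonzero.

\textbf{Step III: its order modulo $p$ is bounded.} Let $\mathcal R$ be the $p$-adic completion of $\Zp[x,w_0,\dots,w_g]$. This is a noetherian ring. For $a\in R$, the binomial series
\[
(1+p^2a)^{w_i}:=\sum_{k\ge0}\frac{p^{2k}}{k!}\,a^k\,w_i(w_i-1)\cdots(w_i-k+1)
\]
converges in $\mathcal R$, uniformly in $a$. We may therefore define
\[
C_\alpha:=\int z^{w_0}j_1(h)^{w_1}\cdots j_g(h)^{w_g}\,u(h)^\alpha\,d\delta(z,h)\in\mathcal R.
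\]
The continuous $R$-algebra homomorphism $\mathcal R\to R$ given by $w\mapsto(s,\lambda_1,\dots,\lambda_g)$ sends $C_\alpha$ to $c_\alpha$. Choose $d$ such that the ideal generated by all the $C_\alpha$ is generated by those with $|\alpha|\le d$. This $d$ depends only on $\delta$.

Now fix $(\lambda,s)$ with $s\notin E$. Every $c_\alpha$ is an $R$-linear combination of those with $|\alpha|\le d$. So the minimum $e$ of the $\ord c_\alpha$ is attained at some $|\alpha|\le d$, and it is finite by Step II. For that $\alpha$, \eqref{eq:ord} gives $\ord a_\alpha\le e+2d$. For $|\alpha|>2d$, it gives $\ord a_\alpha>e+2d$. Hence every $\alpha$ which minimizes $\ord a_\alpha$ satisfies $|\alpha|\le2d$.

\textbf{Step IV: counting solutions.} Let $\kappa$ be the lexicographically largest minimizer. Lemma~\ref{lem:count} applies to $\theta:=p^{-\ord a_\kappa}\sum_\alpha a_\alpha\partial^\alpha$. By \eqref{eq:operator} and Lemma~\ref{lem:model}, the map $v\mapsto f_v$ embeds $\Ker\delta|_{V_{\lambda,s}}$ into the space of polynomial solutions of $\theta$ of degree at most $m$, where $m\ll_g|\lambda|$. The kernel therefore has dimension at most $2d\,(m+1)^{N-1}$.
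\end{proof}

\subsection{Proof of the main theorem}\label{ssec:main-proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:reduction} gives $\dim H^2(G_{\Q,\Sigma},V_{\lambda,s})\le rd_\lambda$ for all $\lambda$ and $s$. Combined with Theorem~\ref{thm:kernel} and $|\lambda|\le\sqrt g\,\|\lambda\|$, it gives \eqref{eq:new}. By Lemma~\ref{lem:model}, $V_\lambda$ embeds into the polynomials of degree $O(|\lambda|)$ in $N$ variables, so $d_\lambda\ll(1+\|\lambda\|)^N$. Since $D-g-1=2N-1$, the bound \eqref{eq:old} follows.
\end{proof}

\section{The dimension inequality via a Cauchy estimate}\label{sec:curves}

From now on $g\ge2$, and $\mathcal A$ is the Jacobian of $C$. We prove Theorem~\ref{thm:saving} in \S\ref{ssec:characters} and Corollary~\ref{cor:kim} in \S\ref{ssec:kim}.

\subsection{Character estimates}\label{ssec:characters}

By Labute's theorem~\cite{Lab}, the graded Lie algebra $L=\bigoplus_nL_n$ is the free Lie algebra on $V$ modulo the single relation $\sum_i[e_i,e_i']$, where $(e_i,e_i')_{i\le g}$ is a symplectic basis. So $L_n$ is an algebraic representation of $\GSp_{2g}$, defined over $\Q$, and a quotient of $V^{\otimes n}$. The Galois group acts on it through $\GSp_{2g}$. Write $\chi_n$ for its character, and
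\[
L_n=\bigoplus_\lambda V_{\lambda,n}^{\oplus m_n(\lambda)}.
\]

\begin{lemma}[cf.~\cite{Fil}]\label{lem:character}
Let $\gamma\in\GSp_{2g}(\mathbb C)$ be diagonal, with multiplier $\nu$ and with all eigenvalues of modulus $e^\epsilon$. Let $y_\pm$ be the roots of $y^2-\tr(\gamma)y+\nu$. Then
\[
\chi_n(\gamma)=\frac{y_+^n+y_-^n}{n}+O(g^ne^{\epsilon n}).
\]
\end{lemma}

\begin{proof}
The enveloping algebra of $L$ is the tensor algebra of $V$ modulo $\sum_i(e_ie_i'-e_i'e_i)$. The word $e_1e_1'$ does not overlap itself, so the words avoiding it form a basis, by the diamond lemma~\cite{Ber}. Appending a letter to a basis word gives either a basis word or a basis word followed by $e_1e_1'$. The traces $A_n$ of $\gamma$ on the graded pieces therefore satisfy $A_n=\tr(\gamma)A_{n-1}-\nu A_{n-2}$, with $A_0=1$ and $A_1=\tr\gamma$. By the Poincar\'e--Birkhoff--Witt theorem,
\[
\prod_{k\ge1}\det(1-T^k\gamma\mid L_k)^{-1}=\sum_{n\ge0}A_nT^n=\frac1{(1-y_+T)(1-y_-T)}.
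\]
Taking logarithms gives Filip's identity $\sum_{k\mid n}k\,\chi_k(\gamma^{n/k})=y_+^n+y_-^n$. A proper divisor $k$ of $n$ is at most $n/2$, and $|\chi_k(\gamma^{n/k})|\le(2g)^ke^{\epsilon n}$. As $(2g)^{1/2}\le g$, the lemma follows.
\end{proof}

Put $q:=g+\sqrt{g^2-1}$, so that $q+q^{-1}=2g$ and $q>g$. For $\gamma=1$, the roots are $q^{\pm1}$. Complex conjugation acts on $V$ as an involution of multiplier $-1$. It is therefore conjugate to $\diag(1,\dots,1,-1,\dots,-1)$, for which the roots are $\pm1$. Writing $L_n^-$ for its $(-1)$-eigenspace on $L_n$, we obtain
\begin{equation}\label{eq:dims}
b_n=\frac{q^n}{n}+O(g^n),\qquad\dim L_n^-=\frac{b_n}{2}+O(g^n).
\end{equation}

\begin{proposition}\label{prop:mult}
For all $n\ge1$ and all $\lambda$,
\[
m_n(\lambda)\ll_g\frac{q^n}{n}\,n^{-(N+g)/2}\,e^{-|\lambda|/\sqrt n}.
\]
\end{proposition}

\begin{proof}
Let $t=\diag(t_1,\dots,t_g,t_g^{-1},\dots,t_1^{-1})$, and let $\Delta(t):=\prod_\beta(1-t^{-\beta})$, where $\beta$ runs over the $N$ positive roots. By the Weyl character formula, $m_n(\lambda)$ is the coefficient of $t^\lambda$ in $\chi_n(t)\Delta(t)$. Put $\epsilon:=n^{-1/2}$ and $t_k=e^{\epsilon+i\phi_k}$. Cauchy's estimate gives
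\begin{equation}\label{eq:cauchy}
m_n(\lambda)\le e^{-\epsilon|\lambda|}\int_{[-\pi,\pi]^g}|\chi_n(t)\Delta(t)|\,d\phi.
\end{equation}
The integrand is invariant under $t\mapsto-t$. At the cost of a factor $2$, we may restrict to the region where $\sum_k\cos\phi_k\ge0$.

Write $\tau:=\|\phi\|$ and $\tr t=\xi+i\eta$, so that
\[
\xi=2\cosh\epsilon\sum_k\cos\phi_k\ge0,\qquad\eta=2\sinh\epsilon\sum_k\sin\phi_k=O(\epsilon\tau).
\]
We have $2\cos\phi_k\le2-\phi_k^2/\pi^2$. We also have $2\le2g-\tau^2/\pi^2$, since $\tau^2\le g\pi^2$ and $g\ge2$. Hence $\max(2,\xi)\le2g-\tau^2/\pi^2+O(\epsilon^2)$. Let $y$ be either solution of $y+y^{-1}=\tr t$. The parallelogram law, applied to $y^{1/2}$ and $y^{-1/2}$, gives
\[
|y|+|y|^{-1}=\frac{|\tr t+2|+|\tr t-2|}{2}\le\max(2,\xi)+|\eta|\le2g-\frac{\tau^2}{2\pi^2}+O(1/n).
\]
By convexity of $\cosh$, the left side is at least $2g+(q-q^{-1})\log(|y|/q)$. So $|y|^n\ll q^ne^{-cn\tau^2}$ for some $c=c(g)>0$.

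Each factor of $\Delta(t)$ is $O(\epsilon+\tau)$. By Lemma~\ref{lem:character}, the integral in \eqref{eq:cauchy} is therefore
\[
\ll\frac{q^n}{n}\int_{\mathbb R^g}e^{-cn\tau^2}(\epsilon+\tau)^N\,d\phi+g^ne^{\sqrt n}\ll\frac{q^n}{n}\,n^{-(N+g)/2}.
\]
The last step uses the substitution $\phi\mapsto\phi/\sqrt n$ and the inequality $q>g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:saving}]
The bound $\dim H^2(G_{\Q,\Sigma},L_n)\le rb_n$ handles any finite set of $n$. So we may assume that $n\notin E$, and by \eqref{eq:dims} that $q^n/n\le2b_n$. At most $(k+1)^{g-1}$ highest weights have $|\lambda|=k$. By \eqref{eq:new} and Proposition~\ref{prop:mult},
\begin{align*}
\dim H^2(G_{\Q,\Sigma},L_n)&\ll\sum_\lambda m_n(\lambda)(1+|\lambda|)^{N-1}\\
&\ll b_n\,n^{-(N+g)/2}\sum_{k\ge0}(k+1)^{N+g-2}e^{-k/\sqrt n}\ll b_n\,n^{-1/2}.\qedhere
\end{align*}
\end{proof}

\subsection{Proof of the dimension inequality}\label{ssec:kim}

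\begin{proof}[Proof of Corollary~\ref{cor:kim}]
We use Kim's d\'evissage along the descending central series \cite[\S3]{Kim09}. It gives, unconditionally,
\[
\dim H^1_f(G_{\Q,\Sigma},U_n^\et)\le\sum_{k\le n}\dim H^1(G_{\Q,\Sigma},L_k),\qquad\dim U_n^\dR/F^0\ge\sum_{k\le n}(b_k-g^k).
\]
The second inequality holds because the $k$th graded piece of $U^\dR$ has dimension $b_k$, and its $F^0$ is a quotient of the $k$th tensor power of the $g$-dimensional space $F^0U_1^\dR$.

The representation $L_k$ is pure of nonzero Frobenius weight, so it has no Galois invariants. Tate's global Euler characteristic formula \cite[I, Theorem~5.1]{Mil} then reads
\[
\dim H^1(G_{\Q,\Sigma},L_k)=\dim L_k^-+\dim H^2(G_{\Q,\Sigma},L_k).
\]
By \eqref{eq:dims} and Theorem~\ref{thm:saving}, the right side is $b_k\bigl(\tfrac12+O(k^{-1/2})\bigr)$ as $k\to\infty$. Also $g^k=o(b_k)$. Hence $b_k-g^k-\dim H^1(G_{\Q,\Sigma},L_k)$ tends to $+\infty$, and its partial sums are eventually positive. This proves \eqref{eq:kim} for all large $n$.
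\end{proof}

\end{document}
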